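\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{a4}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hi}{\overline{\zeta}}
\newcommand{\lo}{\underline{\zeta}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ind}{\operatorname{ind}}

\title{Which Beliefs Give Uniqueness in Large Games?\\
A Converse to the Global Games Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the information structures that make rationalizable behavior unique in large supermodular games. Our main result is a converse to the limit uniqueness theorem for global games. Affiliated real-valued signals with a common prior and vanishing noise give limit uniqueness in all supermodular games if and only if, after relabeling states and signals, they are asymptotically additive noise with a flat prior. Games with three actions already force this form. Uniform rank beliefs are necessary and sufficient for two actions, but are not sufficient for three. For type spaces with no order and no common prior, we define an index from couplings of higher-order beliefs. It bounds the extent of multiplicity in all supermodular games, and the bound is exact under a compactness condition.
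\end{abstract}

\section{Introduction}

Coordination problems tend to have many equilibria, and economists who need a single prediction often obtain one by adding noise. In a global game, each player observes the state plus a small error. As the error vanishes, essentially one strategy remains rationalizable. \citet{CvD} proved this limit uniqueness theorem for $2\times2$ games, and \citet*{FMP} proved it for supermodular games with many actions and with finitely many players or a continuum of them. In these theorems, the error is additive and its distribution does not depend on the state. It is natural to regard this form as a convenience and to look for a more general property of beliefs that does the real work.

The leading candidate is uniformity of rank beliefs: a player has no idea where her own signal stands in the population. \citet{MS} explain selection in two-action games this way, and \citet*{MSY} turn the explanation into a sufficient condition on general type spaces. \citet*{BGRW} develop interim correlated rationalizability for games with a continuum of players, show that rationalizable behavior in supermodular games is bracketed by two equilibria, and carry the rank condition over to a large investment game. These results leave open which information structures give uniqueness throughout the class of supermodular games. In particular, they do not say whether anything other than a global game does.

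We show that, among affiliated signals, nothing else does. Take any sequence of common prior models in which each player observes a real-valued signal with the monotone likelihood ratio property, and suppose that noise vanishes. We assume no smoothness, no functional form, and no rate of convergence. Theorem~\ref{thm:converse} says that the sequence gives limit uniqueness in all supermodular games with the usual state monotonicity and dominance regions if and only if it is asymptotically additive. This means that, after monotone relabelings, the signal is approximately the state plus an independent error and the prior is approximately flat. If this fails, limit uniqueness fails in a single symmetric game with three ordered actions.

The number three is sharp. Theorem~\ref{thm:two} shows that limit uniqueness in all two-action games is equivalent to uniform rank beliefs. Uniform rank beliefs make the noise additive near each state, but allow its shape to change from one state to another. Two-action games cannot detect such changes, and three-action games detect all of them. We give an example in which every two-action game has a unique limit prediction while, in a suitable three-action game, nearly all players can rationalize both extreme actions.

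We also answer the question for type spaces with no order on types and no common prior. We compare two types by coupling their beliefs and, within each pair of states, the populations they expect to face. Iterating this comparison assigns an index to every type. Theorem~\ref{thm:index} shows that the index bounds the range of subsidies over which the type has several rationalizable actions, in all supermodular games with a given sensitivity of payoffs. If beliefs are totally bounded in total variation, the bound is exact. The iteration generalizes the translation argument used for global games, so on such type spaces this argument accounts for all uniqueness that holds across games.\bigskip

Several strands of earlier work are close to ours. \citet{Mat10,Mat14} and \citet{MY} give sufficient conditions for uniqueness in terms of the sensitivity of beliefs or of information costs. \citet{Veiel} and \citet{Golden} fix an additive, multidimensional noise structure and ask which payoffs admit limit uniqueness. \citet{WY} fix the game and show that, under a richness assumption, uniqueness is generic among hierarchies of beliefs. We fix the information and let the game vary. We know of no earlier necessary condition of this kind.

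The sufficiency parts of our theorems adapt known arguments: the Laplacian calculation of \citet{MS} and the translation argument of \citet*{FMP}. The latter authors and \citet*{BDH} show by example that the selected equilibrium can depend on the shape of the noise. Our converse shows that every difference between local shapes can be turned into multiplicity. Exactly uniform rank beliefs say that the posterior equals Fisher's fiducial distribution, and \citet{Lindley} showed that this singles out location models. Lemma~\ref{lem:shape} is an asymptotic version of his observation, with affiliation in place of smoothness. Finally, nested comparisons of beliefs, and games designed to separate types, appear in the work of \citet*{DFM06} and \citet*{CDFX} on strategic topologies. Iterated Kantorovich distances are also used for probabilistic transition systems by \citet{vBW}. Those papers measure how close two types or states are. Our index measures the indeterminacy of a single type.

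\section{Preliminaries}

For a standard Borel space $Y$, we write $\Delta(Y)$ for the standard Borel space of probability measures on $Y$. The total variation distance of $\beta$ and $\beta'$ is $\sup_E|\beta(E)-\beta'(E)|$. Throughout, $C$ is a finite set with a probability distribution $\nu$, and $\Delta_\nu(C\times Y)$ consists of the measures with $C$-marginal $\nu$. A \emph{coupling} of $\mu,\mu'\in\Delta_\nu(C\times Y)$ is a distribution of triples $(c,y,y')$ under which $(c,y)$ has law $\mu$ and $(c,y')$ has law $\mu'$.

If $(A,\preceq)$ is a finite partially ordered set and $\mu,\mu'\in\Delta_\nu(C\times A)$, we let $\delta(\mu,\mu')$ be the smallest probability of $a\not\preceq a'$ under a coupling. We write $\mu\preceq\mu'$ if $\delta(\mu,\mu')=0$; this is the stochastic order. Gluing couplings shows that $\delta$ satisfies the triangle inequality. Since $\delta$ is at most the total variation distance, it is continuous.

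We use Kantorovich duality in the following form. Let $Z$ be a compact metric space, and let $D:Z\times Z\to\R$ be continuous, vanish on the diagonal, and satisfy the triangle inequality. It may be asymmetric and take negative values. For $P,P'\in\Delta(Z)$,
\begin{equation}\label{eq:dual}
\min_\pi\int D\dd\pi=\max_\Gamma\Big(\int\Gamma\dd P-\int\Gamma\dd P'\Big),
\end{equation}
where $\pi$ has marginals $P$ and $P'$, and $\Gamma$ is continuous with $\Gamma(z)-\Gamma(z')\le D(z,z')$. Indeed, \citet[Theorem 5.10]{Villani} provides an optimal dual pair with $\varphi(z)-\psi(z')\le D(z,z')$, and we can take $\Gamma(z)=\inf_{z'}\big(\psi(z')+D(z,z')\big)$.

\section{Large supermodular games}

We use the distributional model of \citet*{BGRW}, with finitely many characteristics and actions and with measurable type spaces. The set $C$ of characteristics has population distribution $\nu$, and the states of nature form a compact metric space $S$.

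A \emph{game} consists of a finite sublattice $A$ of some $\R^k$ and a continuous payoff function $v:C\times A\times S\times\Delta_\nu(C\times A)\to\R$ that is supermodular in the action $a$ and has increasing differences in $(a,\mu)$. Let $|a|$ be the sum of the coordinates of $a$. The \emph{gains} of the game are the functions
\[
\Gamma(s,\mu)=\frac{v(c,a,s,\mu)-v(c,a',s,\mu)}{|a|-|a'|},\qquad c\in C,\quad a'\prec a .
\]
They are nondecreasing in $\mu$. The game $v^\lambda=v+\lambda|a|$ adds a \emph{subsidy} $\lambda$ to every gain.

A \emph{type space} consists of standard Borel spaces $T$ of states of the world and $X$ of types, together with Borel maps $\sigma:T\to S$, $\beta:X\to\Delta(T)$, and $\tau:T\to\Delta_\nu(C\times X)$. Type $x$ holds the belief $\beta_x$. At $t$, the state of nature is $\sigma(t)$ and the population is distributed according to $\tau(t)$. The type spaces of \citet*{BGRW} have $X=\Delta(T)$ and $\beta_x=x$.

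A \emph{strategy} is a Borel map $\zeta:C\times X\to A$. At $t$, it induces a distribution $\mu_\zeta(t)$ of characteristics and actions. A best reply of $(c,x)$ to $\zeta$ maximizes $\int v(c,\cdot,\sigma,\mu_\zeta)\dd\beta_x$, and $\zeta$ is an \emph{equilibrium} if it prescribes a best reply to itself at every $(c,x)$. The next lemma is standard; see \citet{MR} and \citet{VZ}.

\begin{lemma}\label{lem:extremal}
Iterating the largest best reply from the constant strategy $\max A$ gives a decreasing sequence whose limit $\hi_v$ is an equilibrium. Every strategy that lies below its own largest best reply lies below $\hi_v$. The dual statements hold for an equilibrium $\lo_v$.
\end{lemma}

These iterates bound the actions that survive the successive rounds of interim correlated rationalizability \citep*{DFM07}. Hence $\hi_v$ and $\lo_v$ are the largest and the smallest rationalizable actions, as in \citet*[Theorem 2]{BGRW}. A player has a unique rationalizable action exactly when they agree, and we work with these two strategies from now on. All our upper bounds on multiplicity rest on one comparison.

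\begin{lemma}\label{lem:compare}
Let $\zeta$ be an equilibrium of $v$ and $\zeta'$ an equilibrium of $v^\lambda$. If $\zeta(c,x)\not\preceq\zeta'(c,x')$, then some gain $\Gamma$ of $v$ satisfies
\[
\int\Gamma(\sigma,\mu_\zeta)\dd\beta_x-\int\Gamma(\sigma,\mu_{\zeta'})\dd\beta_{x'}\ge\lambda .
\]
\end{lemma}

\section{Uniqueness on general type spaces}

To compare multiplicity across games, we must say how sensitive payoffs may be. A \emph{modulus} is a continuous function $\Lambda:S\times S\times[0,1]\to\R$ that is nondecreasing in its last argument and satisfies $\Lambda(s,s,0)=0$ and
\[
\Lambda\big(s,s'',\min\{1,d+d'\}\big)\le\Lambda(s,s',d)+\Lambda(s',s'',d').
\]
A game \emph{has modulus $\Lambda$} if all its gains satisfy
\[
\Gamma(s,\mu)-\Gamma(s',\mu')\le\Lambda\big(s,s',\delta(\mu,\mu')\big).
\]
For example, the investment game of \citet*{BGRW} has modulus $s-s'+d$. For $S=[0,1]$ and $L\ge1$, the modulus
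\begin{equation}\label{eq:modulus}
\Lambda(s,s',d)=\min\big\{1,\ Ls,\ L(1-s'),\ L(s-s')^++Ld\big\}
\end{equation}
describes monotone Lipschitz gains that vary by at most one, are minimal at $s=0$, and are maximal at $s=1$.

Fix a modulus. The \emph{multiplicity} of a type $x$ is
\[
\mult(x)=\sup\big\{\lambda\ge0\mid \hi_v(c,x)\not\preceq\lo_{v^\lambda}(c,x)\text{ for some $c$ and some $v$ with modulus $\Lambda$}\big\},
\]
with $\sup\emptyset=0$. Extremal equilibria increase with the subsidy. So if $\lambda$ belongs to this set, then $x$ has several rationalizable actions for every subsidy in $[0,\lambda]$. If $\mult(x)=0$, then in each game with modulus $\Lambda$ it has a unique rationalizable action for all but finitely many subsidies. The reason is that the smallest actions at the exceptional subsidies form a strictly increasing chain in $A$.

We now define an index that refers to no game. A \emph{matching} of types $x$ and $x'$ is a distribution of triples $(t,t',\gamma)$ such that $t$ has law $\beta_x$, $t'$ has law $\beta_{x'}$, and $\gamma$ is almost surely a coupling of $\tau(t)$ and $\tau(t')$. For a Borel set $V\subseteq X\times X$, let
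\[
K_V(x,x')=\inf\ \E\,\Lambda\Big(\sigma(t),\sigma(t'),\gamma\big\{(c,y,y')\mid(y,y')\notin V\big\}\Big),
\]
where the infimum is over matchings. Think of $V$ as the pairs $(y,y')$ for which $y'$ is already known to act at least as high as $y$. Then $K_V(x,x')$ bounds how much stronger the incentives of $x$ can be than those of $x'$. It decreases as $V$ grows.

A \emph{$\lambda$-ladder} is a finite sequence of Borel sets $\emptyset=V_0,V_1,\dots,V_m$ such that $K_{V_{k-1}}<\lambda$ on $V_k$ for $k=1,\dots,m$. The \emph{index} of $x$ is
\[
\ind(x)=\inf\big\{\lambda>0\mid (x,x)\in V_m\text{ for some $\lambda$-ladder}\big\}.
\]

\begin{theorem}\label{thm:index}
For every modulus, every type space, and every type $x$, we have $\mult(x)\le\ind(x)$. If $\{\beta_y\mid y\in X\}$ is totally bounded in total variation, then $\mult(x)=\ind(x)$.
\end{theorem}

The additional hypothesis holds for finite type spaces, and whenever $X$ and $T$ are compact and beliefs have jointly continuous densities with respect to a finite measure. Under it, a type has generically unique behavior in all games with modulus $\Lambda$ if and only if, for each $\lambda>0$, a ladder leads to the comparison of the type with itself. When no ladder does, the proof builds a game from the dual solutions of the matching problems.

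\begin{remark}
On a finite type space, the index can be computed greedily. Start with $V=\emptyset$, and repeatedly add the pair outside $V$ with the smallest value of $K_V$. Then $\ind(x)$ is the largest value recorded up to and including the step that adds $(x,x)$, or zero if that value is negative. Indeed, the successive sets form a ladder for every larger $\lambda$, and no $\lambda$-ladder can leave a set $V$ outside which $K_V\ge\lambda$.
\end{remark}

\section{Affiliated signals and limit uniqueness}

We turn to the setting of the global games literature. Characteristics are suppressed, and $S=[0,1]$. An \emph{affiliated signal} is a Borel function $f:(0,1)^2\to[0,\infty)$ such that every $f(s,\cdot)$ and every $f(\cdot,x)$ is a probability density, and
\begin{equation}\label{eq:tp2}
f(s,x)f(s',x')\ge f(s,x')f(s',x)\qquad\text{for }s<s',\ x<x'.
\end{equation}
It defines a type space with $T=X=(0,1)$ and $\sigma(s)=s$. In state $s$, the population distribution of signals is $F(x|s)=\int_0^xf(s,y)\dd y$. The posterior of a player with signal $x$ is $G(s|x)=\int_0^sf(u,x)\dd u$.

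The uniform marginals are a normalization. Take any atomless prior with full support on a compact interval, and any signal with monotone likelihood ratios whose marginal density is positive and finite on its interval of values. Replacing the state and the signal by their quantiles puts the model in this form.

A sequence $\langle f_n\rangle$ of affiliated signals has \emph{vanishing noise} if $\iint|x-s|f_n(s,x)\dd s\dd x\to0$. A game is \emph{regular} if its gains are strictly increasing in $s$, its smallest action is strictly dominant at $s=0$, and its largest action is strictly dominant at $s=1$. Write $\hi_n$ and $\lo_n$ for its extremal equilibria under $f_n$. The sequence gives \emph{limit uniqueness} in the game if the Lebesgue measure of $\{x\mid\hi_n(x)\ne\lo_n(x)\}$ tends to zero. This measure is the expected share of players with several rationalizable actions.

The \emph{rank} of a player with signal $x$ is $F_n(x|s)$, the share of players with lower signals. The sequence has \emph{uniform rank beliefs} if, for every compact interval $J\subset(0,1)$,
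\begin{equation}\label{eq:rank}
\sup_{x\in J,\ s\in(0,1)}\big|F_n(x|s)+G_n(s|x)-1\big|\to0 .
\end{equation}
This is equivalent to requiring that each player's belief about her rank converge to the uniform distribution, uniformly for $x\in J$. One direction holds because $G_n(s|x)$ is uniformly distributed given $x$. The other is part of the proof of Lemma~\ref{lem:rank}.

\begin{theorem}\label{thm:two}
A sequence of affiliated signals with vanishing noise gives limit uniqueness in every regular game with two actions if and only if it has uniform rank beliefs.
\end{theorem}

We call the sequence \emph{asymptotically additive} if, for every compact interval $J\subset(0,1)$, there are nondecreasing functions $g_n,h_n:J\to\R$ and continuous distribution functions $\Psi_n$ such that, uniformly in $s,x\in J$,
\begin{equation}\label{eq:additive}
\begin{split}
F_n(x|s)&=\Psi_n\big(g_n(x)-h_n(s)\big)+o(1),\\
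G_n(s|x)&=1-\Psi_n\big(g_n(x)-h_n(s)\big)+o(1).
\end{split}
\end{equation}
Without the error terms, these are the formulas for the global game in which $g_n(x)$ equals $h_n(s)$ plus independent noise with distribution $\Psi_n$, and $h_n(s)$ has a flat prior. The usual model, with a continuous positive prior density and a fixed log-concave noise density scaled down to zero, satisfies \eqref{eq:additive}.

\begin{theorem}\label{thm:converse}
For a sequence of affiliated signals with vanishing noise, the following are equivalent.
\begin{itemize}
\item[(i)] It gives limit uniqueness in every regular game.
\item[(ii)] It gives limit uniqueness in every regular game with action set $\{0,1,2\}$.
\item[(iii)] It is asymptotically additive.
\end{itemize}
\end{theorem}

The main step is from (ii) to (iii), and it rests on two lemmas. Let $M_n(s)$ be the median of $F_n(\cdot|s)$ and $\ell_n(s)>0$ its interquartile range, both defined by lower quantiles. The first lemma magnifies the model near a state. It needs no assumption on how $\ell_n$ varies.

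\begin{lemma}\label{lem:shape}
Suppose noise vanishes and rank beliefs are uniform. Let $s_n\to s_0\in(0,1)$ along a subsequence, and write $M_n=M_n(s_n)$ and $\ell_n=\ell_n(s_n)$. Along a further subsequence,
\[
F_n(M_n+\ell_nb\,|\,s_n+\ell_na)\to\Psi(b-a),\qquad
G_n(s_n+\ell_na\,|\,M_n+\ell_nb)\to1-\Psi(b-a),
\]
uniformly for $(a,b)$ in compact subsets of $\R^2$. Here $\Psi$ is a continuous distribution function with median $0$ and interquartile range $1$ that is strictly increasing on $\{0<\Psi<1\}$.
\end{lemma}

We call $\Psi$ the \emph{shape} of $\langle s_n\rangle$ along that subsequence. The second lemma shows that shapes cannot vary without creating multiplicity.

\begin{lemma}\label{lem:three}
Suppose noise vanishes and rank beliefs are uniform. Let $s_n\to s_0$ and $s_n'\to s_1$, with $0<s_0<s_1<1$, have different shapes along a common subsequence. Then there is a regular game with actions $\{0,1,2\}$ such that, on every compact subinterval of $(s_0,s_1)$, we have $\lo_n=0$ and $\hi_n=2$ for all large $n$ in the subsequence.
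\end{lemma}

The intuition is as follows. With two actions, a marginal player cares only about her own rank, whose distribution does not depend on the shape. With three actions, there are two cutoffs, and a player at one of them also cares about the share of players beyond the other. This share does depend on the shape. We choose payoffs for which the shape at the lower state supports high actions and the shape at the higher state supports low actions. Contagion from each dominance region then stops before it reaches the states in between.

\section{Example: Additive noise}

We first show that the familiar argument for global games is a ladder. Let $T=X=\R$, and let $\sigma(t)$ be the point of $[0,1]$ closest to $t$. For a random variable $\xi$ with continuous distribution function $\Psi$, let $\tau(t)$ be the law of $t+\xi$ and $\beta_x$ the law of $x-\xi$.

\begin{proposition}
For the modulus \eqref{eq:modulus}, every type has index zero.
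\end{proposition}

\begin{proof}
Fix $\lambda>0$ and $0<\omega<\min\{1,\lambda/L\}$. Choose $\eta>0$ with $\Psi(u+\eta)-\Psi(u)<\omega$ for all $u$. For a large number $D$ and $k\ge1$, let
\[
V_k=\big\{(x,x')\mid x'-x\ge\max\{0,D-(k-1)\eta\}\big\}.
\]
For a pair in $V_1$, either $x$ is almost certain that $\sigma=0$ or $x'$ is almost certain that $\sigma=1$. Hence $K_\emptyset<\lambda$ on $V_1$.

For $(x,x')\in V_{k+1}$, match $t$ with $t'=t+x'-x\ge t$. Couple the populations by pairing the $p$-quantile of the noise at $t$ with the $(p+\omega)$-quantile at $t'$, adding modulo one. Except for a share $\omega$ of the players, the paired signals differ by at least $x'-x+\eta$ and so form a pair in $V_k$. Thus $K_{V_k}(x,x')\le L\omega<\lambda$. After finitely many steps, $V_k$ contains the diagonal.
\end{proof}

\section{Example: Uniform rank beliefs without uniqueness}

Let the state be uniform on $(0,1)$. Given $s$, let the signal $y\in(0,1)$ have density $k_n(s,y)/Z_n(s)$, where
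\[
k_n(s,y)=\exp\big(-n(y-s)^+-n(e^s-e^y)^+\big)
\]
and $Z_n(s)$ is the normalizing constant. The errors are of order $1/n$, and their skewness changes with the state.

\begin{proposition}
These signals give limit uniqueness in every regular two-action game. For every $\epsilon>0$, there is a regular three-action game in which, for all large $n$, an expected share of at least $1-\epsilon$ of the players can rationalize both the smallest and the largest action.
\end{proposition}

\begin{proof}
A concave function of the difference of two increasing functions, one of $y$ and one of $s$, is supermodular. So $\log k_n$ is supermodular and \eqref{eq:tp2} holds. We have $k_n(s,y)\le e^{-n|y-s|}$, and $nZ_n$ is bounded away from zero. By dominated convergence, $nZ_n(s)\to1+e^{-s}$ locally uniformly on $(0,1)$, and noise vanishes.

Fix $s_0\in(0,1)$. Condition either on a state or on a signal that tends to $s_0$. In both cases, dominated convergence shows that the law of $n(y-s)$ converges to the law with density proportional to
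\[
\exp\big(-u^+-e^{s_0}(-u)^+\big).
\]
Since the two limits agree and the distribution functions are monotone in $s$, condition \eqref{eq:rank} holds. Theorem~\ref{thm:two} gives the first claim.

The same computation shows that the marginal density of $y$ tends to $1$ locally uniformly, so passing to quantiles does not change the shapes. The shape at $s_0$ is an increasing affine image of the displayed law, and has mass $1/(1+e^{s_0})$ to the left of its mode. Distinct states therefore have distinct shapes. Now apply Lemma~\ref{lem:three} with $s_0$ close to $0$ and $s_1$ close to $1$.
\end{proof}

\section{Discussion}

The results separate two roles of additive noise. It makes rank beliefs uniform, which is all that matters with two actions. It also makes the local pattern of beliefs the same at all states, which is indispensable with three. Noise whose scale varies smoothly with the state is harmless, since $h_n$ absorbs the variation. Noise whose skewness varies is not. A modeler who wants a unique prediction from such signals must restrict payoffs beyond supermodularity.

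Our converse concerns uniqueness across a class of games. A given game may have a unique limit prediction under signals that are far from additive. The continuum of players also matters for the proof. It lets payoffs depend nonlinearly on population shares, so that games can test a player's entire belief about her rank. We make no claim for two-player games.

Theorem~\ref{thm:converse} assumes a common prior, a single population, and affiliated scalar signals. The common prior pins down average rank beliefs and links $F_n$ to $G_n$. Affiliation supplies monotonicity and prevents the noise from spreading over several scales at once. Theorem~\ref{thm:index} needs none of these assumptions, but its criterion is an iteration. We do not know a normal form like \eqref{eq:additive} for multidimensional signals or heterogeneous priors.

\section{Appendix 1: Affiliated signals}

We collect the standard consequences of affiliation that we use.

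\begin{lemma}\label{lem:basic}
For an affiliated signal, $F(x|s)$ is nonincreasing in $s$ and $G(s|x)$ is nonincreasing in $x$. Both $(s,x)\mapsto F(x|s)$ and $(s,x)\mapsto1-F(x|s)$ satisfy \eqref{eq:tp2}. If noise vanishes, then for each $\epsilon>0$ the conditional probability of $|x-s|\ge\epsilon$ tends to zero, uniformly in $s$ when conditioning on $s$, and uniformly in $x$ when conditioning on $x$.
\end{lemma}

\begin{proof}
Integrate $f(s,y)f(s',y')\ge f(s,y')f(s',y)$ over $y\le x<y'\le x'$ to get \eqref{eq:tp2} for $F$. Integrate over $x<y\le x'<y'$ to get it for $1-F$. Letting $x'\uparrow1$ in the first inequality gives $F(x|s)\ge F(x|s')$. The argument for $G$ is symmetric.

For $s>\epsilon$, monotonicity and Markov's inequality give
\[
F_n(s-\epsilon|s)\le\frac2\epsilon\int_{s-\epsilon/2}^{s}F_n(s-\epsilon|u)\dd u\le\frac4{\epsilon^2}\iint|x-u|f_n(u,x)\dd u\dd x .
\]
The upper tail and the two tails of $G_n$ are bounded in the same way.
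\end{proof}

Two consequences hold in every regular game. First, $\hi_n$ and $\lo_n$ are nondecreasing in the signal. Against a nondecreasing strategy, each gain is nondecreasing in $s$, so its expectation is nondecreasing in $x$, and the extremal best replies are nondecreasing. The claim follows by iteration. Second, there is a compact interval $J_0\subset(0,1)$ such that, for large $n$, both strategies equal $\min A$ below $J_0$ and $\max A$ above $J_0$. This follows from strict dominance at the endpoints, continuity of payoffs, and the last part of the lemma.

\section{Appendix 2: Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:extremal}]
Expected payoffs are supermodular on $A$, so best replies form a sublattice. The largest best reply $B\zeta$ is Borel, and it is nondecreasing in $\zeta$ by \citet[Theorem 6.1]{Topkis}. The iterates $B^m(\max A)$ therefore decrease, and at each $(c,x)$ they are eventually constant. By dominated convergence, the limit is a best reply to itself. If $\alpha\preceq B\alpha$, induction gives $\alpha\preceq B^m(\max A)$ for all $m$.
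\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Let $a=\zeta(c,x)$ and $a^*=\zeta'(c,x')$, and let $\Gamma$ be the gain of $c$ from $a\wedge a^*$ to $a$. Since $a$ is optimal for $x$, the first integral is nonnegative. Type $x'$ does not gain in $v^\lambda$ by moving from $a^*$ to $a\vee a^*$. By supermodularity and the identity $|a\vee a^*|-|a^*|=|a|-|a\wedge a^*|$, the second integral is at most $-\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Take a $\lambda$-ladder and a game $v$ with modulus $\Lambda$, and let $\zeta=\hi_v$ and $\zeta'=\lo_{v^\lambda}$. We show by induction that $\zeta(c,y)\preceq\zeta'(c,y')$ for all $c$ and all $(y,y')\in V_k$. Suppose this holds for $V_{k-1}$. In any matching, $\delta(\mu_\zeta(t),\mu_{\zeta'}(t'))$ is at most the $\gamma$-mass of the pairs outside $V_{k-1}$. So for a pair in $V_k$, the difference of integrals in Lemma~\ref{lem:compare} is less than $\lambda$ for every gain, and that lemma completes the step. A $\lambda$-ladder is also a ladder for every larger $\lambda$. Hence $\mult\le\ind$.

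For the converse, fix a type $x_0$ and numbers $0<\lambda<\lambda'<\ind(x_0)$. Let $R=\max\Lambda$, and choose $\eta>0$ with $3R\eta<\lambda'-\lambda$. We have $R>0$, since $\ind(x_0)\le R$. Partition $X$ into nonempty Borel sets $X_1,\dots,X_m$, within each of which beliefs are at total variation distance at most $\eta$.

Start from $V_0=\emptyset$, and let $V_{k+1}$ be the union of all rectangles $X_i\times X_j$ on which $K_{V_k}<\lambda'$. These sets increase, form a $\lambda'$-ladder, and stabilize at some $V$. Let $N$ be the set of pairs $(i,j)$ with $X_i\times X_j\not\subseteq V$. Then $(x_0,x_0)\notin V$, and for each $(i,j)\in N$ there are $x\in X_i$ and $x'\in X_j$ with $K_V(x,x')\ge\lambda'$.

Let $A=\{0,1\}^N$, whose elements we view as subsets of $N$. Define two strategies that ignore characteristics:
\[
\alpha(y)=\{(i,j)\in N\mid y\in X_i\},\qquad \alpha'(y)=\{(i,j)\in N\mid y\notin X_j\}.
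\]
Then $\alpha(y)\preceq\alpha'(y')$ if and only if $(y,y')\in V$. On $Z=S\times\Delta_\nu(C\times A)$, the cost
\[
D\big((s,\mu),(s',\mu')\big)=\Lambda\big(s,s',\delta(\mu,\mu')\big)
\]
satisfies the hypotheses of \eqref{eq:dual}. Let $P_y$ and $P'_y$ be the laws of $(\sigma,\mu_\alpha)$ and $(\sigma,\mu_{\alpha'})$ under $\beta_y$.

We claim that $K_V(x,x')\le\int D\dd\pi$ for every $\pi$ with marginals $P_x$ and $P'_{x'}$. Using regular conditional probabilities, lift $\pi$ to a joint law of $(t,t')$ with marginals $\beta_x$ and $\beta_{x'}$. Select, measurably in $(t,t')$, a coupling of $\mu_\alpha(t)$ and $\mu_{\alpha'}(t')$ that attains $\delta$; this is a finite linear program. Given its outcome $(c,a,a')$, draw $y$ from $\tau(t)$ conditional on $c$ and $\alpha(y)=a$. Independently, draw $y'$ from $\tau(t')$ conditional on $c$ and $\alpha'(y')=a'$. The resulting coupling $\gamma$ gives mass exactly $\delta(\mu_\alpha(t),\mu_{\alpha'}(t'))$ to the pairs outside $V$. This proves the claim.

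Fix $(i,j)\in N$ and the types $x,x'$ chosen above. By the claim and \eqref{eq:dual}, there is a continuous $\Gamma_{ij}$ with $\Gamma_{ij}(z)-\Gamma_{ij}(z')\le D(z,z')$ and
\[
\int\Gamma_{ij}\dd P_x-\int\Gamma_{ij}\dd P'_{x'}\ge\lambda'.
\]
Add a constant so that the first integral equals $2R\eta$. The oscillation of $\Gamma_{ij}$ is at most $R$, so
\begin{equation}\label{eq:signs}
\int\Gamma_{ij}\dd P_y\ge R\eta>0\quad(y\in X_i),\qquad
\int\Gamma_{ij}\dd P'_{y}\le3R\eta-\lambda'<-\lambda\quad(y\in X_j).
\end{equation}

Let $v(c,a,s,\mu)=\sum_{(i,j)\in a}\Gamma_{ij}(s,\mu)$. Each $\Gamma_{ij}$ is nondecreasing in $\mu$ because $\Lambda(s,s,0)=0$. So $v$ is a game, and it has modulus $\Lambda$ because its gains are averages of the $\Gamma_{ij}$. By \eqref{eq:signs}, every best reply to $\alpha$ in $v$ lies above $\alpha$, and every best reply to $\alpha'$ in $v^\lambda$ lies below $\alpha'$. Lemma~\ref{lem:extremal} gives $\alpha\preceq\hi_v$ and $\lo_{v^\lambda}\preceq\alpha'$. Since $\alpha(x_0)\not\preceq\alpha'(x_0)$, we conclude that $\mult(x_0)\ge\lambda$.
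\end{proof}

In the rest of the appendix, $\langle f_n\rangle$ is a sequence of affiliated signals with vanishing noise, and $\E_n[\,\cdot\,|x]$ is the expectation over $s$ under $G_n(\cdot|x)$. For the action set $\{0,\dots,K\}$, let $\vartheta_j$ be the share of players who choose at least $j$. Given cutoffs $z_1\le\dots\le z_K$, the strategy $x\mapsto\#\{j\mid z_j\le x\}$ generates in state $s$ the vector of shares
\[
\vartheta^z(s)=\big(1-F_n(z_j|s)\big)_{j=1}^K .
\]
The next lemma is our source of multiplicity.

\begin{lemma}\label{lem:cutoffs}
Let $0<s_0<s_1<1$, and let $\chi_1,\dots,\chi_K:[0,1]^K\to\R$ be continuous and nondecreasing. Suppose that, along a subsequence, there are vectors of cutoffs $z=z^n$ and $z'=z'^n$ with all $z_j\to s_0$ and all $z'_j\to s_1$, such that the following limits exist and satisfy
\[
\lim\E_n\big[\chi_j(\vartheta^{z})\,\big|\,z_j\big]>\lim\E_n\big[\chi_j(\vartheta^{z'})\,\big|\,z'_j\big],\qquad j=1,\dots,K.
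\]
Then there is a regular game with actions $\{0,\dots,K\}$ in which $\lo_n=0$ and $\hi_n=K$ on $[z_K,z_1')$ for all large $n$ in the subsequence.
\end{lemma}

\begin{proof}
After subtracting a constant from each $\chi_j$, we may assume that the left limits exceed $2\epsilon$ and the right limits are below $-2\epsilon$, for some $\epsilon>0$. Choose a continuous, strictly increasing $w:[0,1]\to\R$ with $|w|\le\epsilon$ on $[s_0,s_1]$ and with $w(1)$ and $-w(0)$ larger than every $\max|\chi_j|$. The game
\[
v(a,s,\vartheta)=\sum_{j=1}^a\big(w(s)+\chi_j(\vartheta)\big)
\]
is regular. Against the cutoffs $z$, the $j$th summand is nondecreasing in $s$. For large $n$, its expectation is positive at the signal $z_j$, and hence at all higher signals. A player with $x\ge z_j$ thus finds the first $j$ summands positive and chooses at least $j$. Likewise, against $z'$, a player with $x<z_j'$ finds the summands $j,\dots,K$ negative and chooses less than $j$. By Lemma~\ref{lem:extremal}, $\hi_n$ lies above the first cutoff strategy and $\lo_n$ lies below the second.
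\end{proof}

\begin{lemma}\label{lem:rank}
Fix $K\ge1$. If limit uniqueness holds in all regular games with actions $\{0,\dots,K\}$, then rank beliefs are uniform.
\end{lemma}

\begin{proof}
Let $\psi:[0,1]\to\R$ be continuous and nondecreasing, let $\bar\psi=\int_0^1\psi$, and put
\[
r_n(x)=\E_n\big[\psi(1-F_n(x|s))\,\big|\,x\big].
\]
Apply Lemma~\ref{lem:cutoffs} with $K$ coinciding cutoffs and $\chi_j(\vartheta)=\psi(\vartheta_1)$. It shows that, along any subsequence,
\begin{equation}\label{eq:mono}
x_n\to s_0,\quad x_n'\to s_1,\quad 0<s_0<s_1<1\quad\Longrightarrow\quad\limsup\big(r_n(x_n)-r_n(x_n')\big)\le0 .
\end{equation}
Given the state, the rank $F_n(x|s)$ of a random player is uniformly distributed. (\citet{SS} use this fact to constrain average beliefs.) For an interval $I$, the events $x\in I$ and $s\in I$ differ by a set of vanishing probability. Hence the average of $r_n$ over $I$ tends to $\bar\psi$.

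Let $x_n\to s_0\in(0,1)$ along a subsequence. Every compact interval in $(0,s_0)$ contains points at which $r_n$ is at least its average over that interval. So \eqref{eq:mono} gives $\liminf r_n(x_n)\ge\bar\psi$. An interval in $(s_0,1)$ similarly gives $\limsup r_n(x_n)\le\bar\psi$. Since $\psi$ was arbitrary, the belief of $x_n$ about her rank $\rho=F_n(x_n|s)$ converges weakly to the uniform distribution. The distribution functions then converge uniformly.

Finally, fix a state $u$ and let $p=F_n(x_n|u)$. Since $\rho$ is nonincreasing in $s$,
\[
\Pr(\rho>p\,|\,x_n)\le G_n(u|x_n)\le\Pr(\rho\ge p\,|\,x_n).
\]
Both bounds equal $1-p+o(1)$, uniformly in $u$. This proves \eqref{eq:rank}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Necessity is Lemma~\ref{lem:rank}. For sufficiency, let $\Gamma(s,\vartheta)$ be the gain of a regular two-action game. Let $z_n\in J_0$ be the cutoff of one of its extremal equilibria, and let $\epsilon_n$ be the supremum in \eqref{eq:rank} for a compact neighborhood of $J_0$. The function $\varphi_n(s)=\Gamma(s,1-F_n(z_n|s))$ is nondecreasing, and $\E_n[\varphi_n|x]$ is nonnegative for $x>z_n$ and nonpositive for $x<z_n$.

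For fixed $n$ and $s$, continuity of $F_n(\cdot|s)$ gives
\[
\limsup_{x\to z_n}\big|G_n(s|x)-G_n(s|z_n)\big|\le2\epsilon_n .
\]
Integrating by parts against $\varphi_n$ and applying Fatou's lemma, we obtain $|\E_n[\varphi_n|z_n]|\le4\epsilon_n\max|\Gamma|$. If $z_n\to z$ along a subsequence, uniform rank beliefs imply $\E_n[\varphi_n|z_n]\to\int_0^1\Gamma(z,\vartheta)\dd\vartheta$. This integral is strictly increasing in $z$. So the cutoffs of both extremal equilibria converge to its unique zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shape}]
Denote the two magnified functions in the statement by $\hat F_n(a,b)$ and $\hat G_n(a,b)$. By Lemma~\ref{lem:basic}, $M_n\to s_0$ and $\ell_n\to0$, so their domains exhaust $\R^2$. In the sense of distributions,
\[
\partial_b\hat F_n=\ell_nf_n(s_n+\ell_na,M_n+\ell_nb)=\partial_a\hat G_n .
\]
By \eqref{eq:rank}, $\hat F_n+\hat G_n-1\to0$ uniformly on compact sets. Therefore $(\partial_a+\partial_b)\hat F_n\to0$ in the sense of distributions.

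Pass to a subsequence along which $\hat F_n$, extended by zero, converges weak-$*$ in $L^\infty(\R^2)$. The limit is annihilated by $\partial_a+\partial_b$ and has a nonnegative derivative in $b$. So it equals $\Psi(b-a)$ almost everywhere, for a nondecreasing, right-continuous $\Psi:\R\to[0,1]$. Since $\hat F_n$ is monotone in each variable, $\hat F_n(a,b)$ lies between its averages over two small squares with a corner at $(a,b)$. It follows that $\hat F_n(a,b)\to\Psi(b-a)$ whenever $\Psi$ is continuous at $b-a$.

The quartiles of $\hat F_n(0,\cdot)$ are $l_n\in[-1,0]$ and $l_n+1$, and we may assume $l_n\to l$. Then $\Psi\le1/4$ to the left of $l$, $\Psi\ge3/4$ to the right of $l+1$, and $1/4\le\Psi\le3/4$ in between. In particular, $\Psi$ is not constant.

It remains to exclude atoms, gaps, and loss of mass at infinity. Pass to the limit in the inequalities \eqref{eq:tp2} for $F_n$ and $1-F_n$, first at continuity points and then everywhere by right-continuity. This gives
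\[
\Psi(u+p)^2\ge\Psi(u)\Psi(u+2p)\qquad(u\in\R,\ p>0),
\]
and the same inequality for $1-\Psi$. A monotone midpoint concave function is concave. So $\log\Psi$ and $\log(1-\Psi)$ are concave on the interiors of the intervals where they are finite; $\Psi$ is bi-log-concave in the sense of \citet*{DKW}.

A nonconstant, nondecreasing concave function on $\R$ is unbounded below. Hence $\Psi(-\infty)=0$, and similarly $\Psi(\infty)=1$. Concave functions are continuous on open intervals, so a jump of $\Psi$ would have to start at $0$ and end at $1$. This is impossible, because $\Psi$ takes values in $[1/4,3/4]$. Concavity of $\log\Psi$ also implies that $\Psi$ is strictly increasing on $\{0<\Psi<1\}$.

Monotonicity and continuity of the limit make the convergence of $\hat F_n$ locally uniform. The median and quartiles therefore pass to the limit. The convergence of $\hat G_n$ follows from \eqref{eq:rank}.
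\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
Let $\Psi\ne\Psi'$ be the two shapes. Their quantile functions $Q$ and $Q'$ are continuous and strictly increasing on $(0,1)$. The shapes have the same median and interquartile range, so $Q'$ is not an affine function of $Q$. By continuity, it is not midpoint affine in $Q$ either. Thus there are two subintervals of $(0,1)$ on which $Q$ has equal increments and $Q'$ has unequal increments. Slightly enlarge the one with the smaller increment of $Q'$. We obtain $p<q$ and $p'<q'$, and numbers $D,D'>0$, such that
\begin{equation}\label{eq:cross}
\begin{split}
Q(q')-Q(p')&<D<Q(q)-Q(p),\\
Q'(q)-Q'(p)&<D'<Q'(q')-Q'(p').
\end{split}
\end{equation}
Define the cutoffs
\[
z_1=M_n(s_n),\quad z_2=z_1+D\ell_n(s_n),\qquad z_1'=M_n(s_n'),\quad z_2'=z_1'+D'\ell_n(s_n').
\]
Let $\xi$ have distribution $\Psi$. By Lemma~\ref{lem:shape}, the belief of $z_1$ about $F_n(z_2|s)$ converges to the law of $\Psi(\xi+D)$. The belief of $z_2$ about $F_n(z_1|s)$ converges to the law of $\Psi(\xi-D)$. The same statements hold for the primed cutoffs, with $\Psi'$ and $D'$.

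Under the limiting beliefs of $z_1$ and $z_1'$, the probabilities of the event $\vartheta_2\ge1-q$ are, by \eqref{eq:cross},
\[
\Psi\big(Q(q)-D\big)>p\qquad\text{and}\qquad\Psi'\big(Q'(q)-D'\big)<p .
\]
Under the limiting beliefs of $z_2$ and $z_2'$, the probabilities of the event $\vartheta_1\ge1-p'$ are
\[
\Psi\big(Q(p')+D\big)>q'\qquad\text{and}\qquad\Psi'\big(Q'(p')+D'\big)<q' .
\]
The indicators of these two events are pointwise limits of bounded, continuous, nondecreasing functions. Choose such functions $\chi_1$ and $\chi_2$ for which the strict inequalities persist, and apply Lemma~\ref{lem:cutoffs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Clearly, (i) implies (ii).

\emph{(ii) implies (iii).} Rank beliefs are uniform by Lemma~\ref{lem:rank}. By Lemma~\ref{lem:three}, two sequences of states with distinct interior limits have the same shape along any subsequence on which both shapes exist. The same holds if the limits coincide, by comparison with a third sequence. Let
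\[
\Psi_n(b)=F_n\big(M_n(1/2)+\ell_n(1/2)b\,\big|\,1/2\big),
\]
extended by $0$ and $1$ outside its domain. It follows that, whenever a sequence of states has shape $\Psi$ along a subsequence, $\Psi_n\to\Psi$ uniformly along that subsequence.

Fix compact intervals $J\subset J'\subset J''\subset(0,1)$, each in the interior of the next, with $1/2\in J''$. In Lemma~\ref{lem:shape}, the limit $\Psi(\cdot-a)$ has unique quartiles and interquartile range $1$ for every $a$. Arguing by subsequences, we get
\begin{equation}\label{eq:slow}
\frac{\ell_n(s+a\ell_n(s))}{\ell_n(s)}\to1\qquad\text{uniformly for $s\in J''$ and bounded $a$.}
\end{equation}
The function $\ell_n$ is Borel, as a difference of monotone functions. For each large $n$, \eqref{eq:slow} bounds it away from zero near every point of $J''$, and hence on $J''$. We can therefore define
\[
h_n(s)=\int_{1/2}^s\frac{\dd u}{\ell_n(u)}\quad(s\in J''),\qquad
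g_n(x)=h_n\big(\text{lower median of }G_n(\cdot|x)\big)\quad(x\in J').
\]
By Lemma~\ref{lem:basic}, $g_n$ is well defined for large $n$ and is nondecreasing.

To verify \eqref{eq:additive}, take any $s_n,x_n\in J$ along any subsequence. Passing to a further subsequence, we may assume that $\langle s_n\rangle$ converges and has a shape $\Psi$, and that
\[
\frac{x_n-M_n(s_n)}{\ell_n(s_n)}\to b\in[-\infty,\infty].
\]
Suppose $b$ is finite. By Lemma~\ref{lem:shape}, $F_n(x_n|s_n)\to\Psi(b)$, and the median of $G_n(\cdot|x_n)$ is $s_n+(b+o(1))\ell_n(s_n)$. By \eqref{eq:slow}, $g_n(x_n)-h_n(s_n)\to b$. So $\Psi_n(g_n(x_n)-h_n(s_n))\to\Psi(b)$ as well. If $b=\infty$, monotonicity in the signal and comparison with arbitrarily large finite $b$ show that both expressions tend to $1$. If $b=-\infty$, both tend to $0$. This proves the first line of \eqref{eq:additive}. The second follows from \eqref{eq:rank}.

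\emph{(iii) implies (i).} Fix a regular game. A \emph{cut} is a set of the form $U=\{a\in A\mid a_i\ge r\}$ that is neither empty nor all of $A$. There are finitely many cuts, and $a\preceq a'$ if and only if every cut that contains $a$ contains $a'$. Let
\[
z_U^n=\inf\{x\mid\hi_n(x)\in U\}\le z_U'^n=\inf\{x\mid\lo_n(x)\in U\}.
\]
For large $n$, these numbers lie in $J_0$, and the two equilibria agree outside the intervals $[z_U^n,z_U'^n]$.

Suppose limit uniqueness fails. Then, along a subsequence, $z_U^n\to z_U$ and $z_U'^n\to z_U'$ for all $U$, and $\max_U(z_U'-z_U)>0$. Let $(s_0,s_1)$ be the pair $(z_U,z_U')$ of a maximizing cut. Call a cut \emph{critical} if it has this pair of limits. By maximality, every other cut has $z_U>s_0$ or $z_U'<s_1$. Choose compact intervals $I_0,I_1\subset(0,1)$ with $s_0$ and $s_1$ in their respective interiors, so small that every other cut has $z_U>\max I_0$ or $z_U'<\min I_1$. Put
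\[
N_n=\big\{(x,x')\in I_0\times I_1\mid\hi_n(x)\not\preceq\lo_n(x')\big\}.
\]
For large $n$, this set is nonempty, and each of its elements has $\hi_n(x)\in U$ and $\lo_n(x')\notin U$ for some critical cut $U$.

Apply \eqref{eq:additive} on an interval containing $I_0\cup I_1$, with errors at most $\epsilon_n>0$ and $\epsilon_n\to0$. By uniform continuity, there is $\eta_n>0$ such that $\Psi_n(u')-\Psi_n(u)\ge\epsilon_n$ implies $u'-u\ge\eta_n$. Let
\[
D_n=\sup\big\{g_n(x')-g_n(x)\mid(x,x')\in N_n\big\}<\infty,
\]
and choose $(x_n,x_n')\in N_n$ with $g_n(x_n')-g_n(x_n)>D_n-\eta_n$. For the associated critical cut $U$, we can lower $x_n$ toward $z_U^n$ and raise $x_n'$ toward $z_U'^n$ without leaving $N_n$ or decreasing this difference. So we may assume $x_n\to s_0$ and $x_n'\to s_1$.

We now match $x_n$ with $x_n'$. Let $W$ and $W'$ be independent and uniform on $(0,1)$, and let $\oplus$ be addition modulo one. Using quantile functions, define states $s,s'$ and signals $y,y'$ by
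\[
G_n(s|x_n)=W,\quad G_n(s'|x_n')=W\oplus3\epsilon_n,\qquad
F_n(y|s)=W',\quad F_n(y'|s')=W'\oplus3\epsilon_n .
\]
Given $W$, the law of $(y,y')$ couples the populations at $s$ and $s'$. By Lemma~\ref{lem:basic}, $s,y\to s_0$ and $s',y'\to s_1$ in probability. So, with probability tending to one, we have $s,y\in I_0$ and $s',y'\in I_1$, and neither addition wraps around. On this event, the second and then the first line of \eqref{eq:additive} give
\[
h_n(s')-h_n(s)\ge g_n(x_n')-g_n(x_n)+\eta_n>D_n,\qquad
g_n(y')-g_n(y)\ge h_n(s')-h_n(s)+\eta_n .
\]
Thus $(y,y')\notin N_n$, which means $\hi_n(y)\preceq\lo_n(y')$. Consequently, $\delta\big(\mu_{\hi_n}(s),\mu_{\lo_n}(s')\big)\to0$ in probability.

Each gain $\Gamma$ is strictly increasing in the state, so $\Gamma(s_0,\mu)-\Gamma(s_1,\mu')<0$ on the compact set where $\delta(\mu,\mu')=0$. By continuity and boundedness of $\Gamma$,
\[
\limsup\ \E\big[\Gamma\big(s,\mu_{\hi_n}(s)\big)-\Gamma\big(s',\mu_{\lo_n}(s')\big)\big]<0 .
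\]
There are finitely many gains, so for large $n$ all these expectations are negative. Since $\hi_n(x_n)\not\preceq\lo_n(x_n')$, this contradicts Lemma~\ref{lem:compare} with $\lambda=0$.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem[Balbus et~al.(2025)Balbus, Greinecker, Reffett, and Wo\'zny]{BGRW}
\L.~Balbus, M.~Greinecker, K.~Reffett, and \L.~Wo\'zny. Interim correlated rationalizability in large games. arXiv:2506.18426, 2025.

\bibitem[Basteck et~al.(2013)Basteck, Dani\"els, and Heinemann]{BDH}
C.~Basteck, T.~R. Dani\"els, and F.~Heinemann. Characterising equilibrium selection in global games with strategic complementarities. \emph{Journal of Economic Theory}, 148:2620--2637, 2013.

\bibitem[Carlsson and van Damme(1993)]{CvD}
H.~Carlsson and E.~van Damme. Global games and equilibrium selection. \emph{Econometrica}, 61:989--1018, 1993.

\bibitem[Chen et~al.(2010)Chen, Di~Tillio, Faingold, and Xiong]{CDFX}
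Y.-C. Chen, A.~Di~Tillio, E.~Faingold, and S.~Xiong. Uniform topologies on types. \emph{Theoretical Economics}, 5:445--478, 2010.

\bibitem[Dekel et~al.(2006)Dekel, Fudenberg, and Morris]{DFM06}
E.~Dekel, D.~Fudenberg, and S.~Morris. Topologies on types. \emph{Theoretical Economics}, 1:275--309, 2006.

\bibitem[Dekel et~al.(2007)Dekel, Fudenberg, and Morris]{DFM07}
E.~Dekel, D.~Fudenberg, and S.~Morris. Interim correlated rationalizability. \emph{Theoretical Economics}, 2:15--40, 2007.

\bibitem[D\"umbgen et~al.(2017)D\"umbgen, Kolesnyk, and Wilke]{DKW}
L.~D\"umbgen, P.~Kolesnyk, and R.~A. Wilke. Bi-log-concave distribution functions. \emph{Journal of Statistical Planning and Inference}, 184:1--17, 2017.

\bibitem[Frankel et~al.(2003)Frankel, Morris, and Pauzner]{FMP}
D.~M. Frankel, S.~Morris, and A.~Pauzner. Equilibrium selection in global games with strategic complementarities. \emph{Journal of Economic Theory}, 108:1--44, 2003.

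\bibitem[Golden(2026)]{Golden}
D.~Golden. Low-rank payoffs and limit uniqueness in global games. arXiv:2607.23360, 2026.

\bibitem[Lindley(1958)]{Lindley}
D.~V. Lindley. Fiducial distributions and Bayes' theorem. \emph{Journal of the Royal Statistical Society, Series B}, 20:102--107, 1958.

\bibitem[Mathevet(2010)]{Mat10}
L.~Mathevet. A contraction principle for finite global games. \emph{Economic Theory}, 42:539--563, 2010.

\bibitem[Mathevet(2014)]{Mat14}
L.~Mathevet. Beliefs and rationalizability in games with complementarities. \emph{Games and Economic Behavior}, 85:252--271, 2014.

\bibitem[Milgrom and Roberts(1990)]{MR}
P.~Milgrom and J.~Roberts. Rationalizability, learning, and equilibrium in games with strategic complementarities. \emph{Econometrica}, 58:1255--1277, 1990.

\bibitem[Morris and Shin(2003)]{MS}
S.~Morris and H.~S. Shin. Global games: Theory and applications. In \emph{Advances in Economics and Econometrics}, volume~1, pages 56--114. Cambridge University Press, 2003.

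\bibitem[Morris et~al.(2016)Morris, Shin, and Yildiz]{MSY}
S.~Morris, H.~S. Shin, and M.~Yildiz. Common belief foundations of global games. \emph{Journal of Economic Theory}, 163:826--848, 2016.

\bibitem[Morris and Yang(2022)]{MY}
S.~Morris and M.~Yang. Coordination and continuous stochastic choice. \emph{Review of Economic Studies}, 89:2687--2722, 2022.

\bibitem[S\'akovics and Steiner(2012)]{SS}
J.~S\'akovics and J.~Steiner. Who matters in coordination problems? \emph{American Economic Review}, 102:3439--3461, 2012.

\bibitem[Topkis(1978)]{Topkis}
D.~M. Topkis. Minimizing a submodular function on a lattice. \emph{Operations Research}, 26:305--321, 1978.

\bibitem[van Breugel and Worrell(2005)]{vBW}
F.~van Breugel and J.~Worrell. A behavioural pseudometric for probabilistic transition systems. \emph{Theoretical Computer Science}, 331:115--142, 2005.

\bibitem[Van~Zandt(2010)]{VZ}
T.~Van~Zandt. Interim Bayesian Nash equilibrium on universal type spaces for supermodular games. \emph{Journal of Economic Theory}, 145:249--263, 2010.

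\bibitem[Veiel(2025)]{Veiel}
R.~Veiel. Limits of global games. Working paper, 2025.

\bibitem[Villani(2009)]{Villani}
C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem[Weinstein and Yildiz(2007)]{WY}
J.~Weinstein and M.~Yildiz. A structure theorem for rationalizability with application to robust predictions of refinements. \emph{Econometrica}, 75:365--400, 2007.

\end{thebibliography}

\end{document}
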